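\documentclass{article}
\usepackage[a4paper,lmargin=2cm,rmargin=2cm,tmargin=2.5cm,bmargin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\underline{\textbf{#1}}\\}
\newcommand\blfootnote[1]{\begingroup\renewcommand\thefootnote{}\footnote{#1}\addtocounter{footnote}{-1}\endgroup}

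\title{A Direct Proof of the Representer Theorem for\\ Vector-Valued Integral Reproducing Kernel Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Integral vector-valued reproducing kernel Banach spaces (vv-RKBS) model shallow neural networks and neural operators of infinite width. Dummer, Heeringa and Iglesias proved a representer theorem for these spaces. When the output space is a dual Banach space, regularized learning from $N$ samples with $d$ measurements each is solved by a network of $Nd$ neurons whose output weights are extreme points of the unit ball. Their proof combines the Riesz theorem for vector measures, a description of the extreme points of the ball of such measures, and an abstract sparsity theorem. We give a short proof that needs none of the three. It works in $\R^{Nd}$, where the measurements of single neurons form a compact set, and it imports only the Banach--Alaoglu and Krein--Milman theorems for the output space. The loss need not be convex. The same argument yields the joint representer theorem for hypernetworks and DeepONets.
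\end{abstract}
\blfootnote{2020 Mathematics Subject Classification (MSC): 46E15, 68T07, 46G10, 46A55, 52A20}

\section{Introduction}
A shallow neural network is a finite sum of neurons. Replacing the sum by an integral turns the set of networks into a Banach space of functions, and training into an optimization problem over that space. A representer theorem says that nothing is gained by this enlargement, because some finite network is still optimal.

For outputs in a Banach space $\U$, the relevant space is the integral vv-RKBS $\B$ of Bartolucci et al.\ \cite{bartolucci}. It consists of the functions $f=\int_\Omega\phi(\cdot,w)\,d\mu(w)$, where $\phi$ is a scalar feature function and $\mu$ is a $\U$-valued measure. Dummer et al.\ \cite{dummer} consider data $(x_n,y_n)_{n=1}^N$, a weak-* continuous linear map $M$ from a dual Banach space $\U$ to $\R^d$, and the problem
\begin{equation}\label{eq:source_problem}
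    \min_{f\in\B}\ \frac1N\sum_{n=1}^N L\big(M(f(x_n)),y_n\big)+\lambda\norm{f}_\B,\qquad \lambda\ge0,
\end{equation}
where each $L(\cdot,y)$ is convex, coercive and lower semicontinuous. Their general representer theorem \cite[Theorem 4.4]{dummer} states that \eqref{eq:source_problem} has a solution $\sum_{m=1}^{Nd}a_m\phi(\cdot,w_m)u_m$ in which every $u_m$ is an extreme point of the unit ball of $\U$. All their representer theorems for specific architectures are derived from it.

Their proof takes place in the space of vector measures and rests on three substantial results. The vector-valued Riesz theorem \cite{singer,meziani} supplies a weak-* topology with compact balls. The theorem of Bredies and Carioni \cite[Theorem 3.3]{bredies} produces a minimizer made of $Nd$ extreme measures. It is proved by Fenchel duality in the Mackey topology, together with the Krein--Milman and Carath\'eodory theorems. Finally, a theorem of Werner \cite{werner} identifies the extreme measures. Bartolucci et al.\ \cite{bartolucci} use the same three tools for deep networks. The second can be replaced by the analysis of faces in Boyer et al.\ \cite{boyer} or Duval \cite{duval}. One then still has to produce an extreme minimizer and identify the extreme measures, so the other two remain.

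For finite-dimensional outputs there is a more elementary tradition, which applies Carath\'eodory's theorem to the values of the neurons on the data. Rosset et al.\ \cite{rosset} and Bach \cite{bach} do so for scalar outputs, and Blondel et al.\ \cite{blondel} and Wang et al.\ \cite{wang} for outputs in $\R^d$. The underlying viewpoint is that of atomic norms \cite{chandrasekaran}, and the scalar result goes back to Zuhovickii (see the history in \cite{boyer}). These arguments are the closest to ours.

In this work, we show that the elementary route reaches the whole theorem: arbitrary dual output spaces, existence of a minimizer, the count $Nd$, and extreme output weights. Let $\Sigma\subset\R^{Nd}$ be the set of measurement vectors of single neurons with output weight in the unit ball. This set is compact, and by Riemann sums its convex hull contains the measurements of the whole unit ball of $\B$. The problem can therefore be solved in $\R^{Nd}$. To return to $\B$, we lift each extreme point of $\Sigma$ to an extreme point of the ball of $\U$, with the input weight held fixed.

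\subsection{Contributions}
\begin{itemize}
    \item We prove the general representer theorem of \cite{dummer} at full strength, without using the duality or the extreme points of any space of measures. The ingredients are classical, and the contribution is an arrangement of them that makes those tools unnecessary.
    \item We obtain the joint representer theorem for the weight and function forms of hypernetworks from the same argument. The separate comparison of the two forms in \cite[Theorem 5.1]{dummer} is not needed.
\end{itemize}

\subsection{Paper outline}
Section \ref{sec:integral} defines the spaces and bounds the measurements of their unit balls. Section \ref{sec:representer} proves the representer theorem, and Section \ref{sec:architectures} applies it to $\R^d$-valued networks, hypernetworks and DeepONets. Appendix \ref{sec:notation} lists the notation. Appendix \ref{sec:adjoint}, which is independent of the rest, gives a short verification of the result of \cite{dummer} that every vv-RKBS belongs to an adjoint pair.

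\section{Integral vv-RKBS}\label{sec:integral}
All spaces are real, and $B_\U$ is the closed unit ball of $\U$. We write $\M(\Omega;\U)$ for the regular $\U$-valued Borel measures $\mu$ of finite total variation $|\mu|(\Omega)$. For every finite Borel partition $(E_r)$ of $\Omega$ and every bounded Borel function $\varphi\colon\Omega\to\R$, the definitions of the variation and the integral give
\begin{equation}\label{eq:basic}
    \sum_r\norm{\mu(E_r)}_\U\le|\mu|(\Omega),\qquad
    \Big\lVert\int_\Omega\varphi\,d\mu\Big\rVert_\U\le|\mu|(\Omega)\sup_\Omega|\varphi|.
\end{equation}

\begin{definition}[Integral vv-RKBS \cite{bartolucci,dummer}]
Let $X$ be a set, $\Omega$ a nonempty locally compact Hausdorff space and $\U$ a Banach space. Let $\phi\colon X\times\Omega\to\R$ satisfy $\phi(x,\cdot)\in C_0(\Omega)$ for every $x\in X$. Set
\begin{equation}
    A_{\Omega\to X}\mu\coloneqq\int_\Omega\phi(\cdot,w)\,d\mu(w),\qquad
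    \B\coloneqq A_{\Omega\to X}\M(\Omega;\U),\qquad
    \norm{f}_\B\coloneqq\inf_{f=A_{\Omega\to X}\mu}|\mu|(\Omega).
\end{equation}
We call the function $\phi(\cdot,w)u=A_{\Omega\to X}(\delta_wu)$ a neuron.
\end{definition}
This includes the setting of \cite{dummer}, where $X$ is also locally compact and $\phi\in C_0(X\times\Omega)$.

\begin{definition}[Measurements of functions and of neurons]
Given $x_1,\dots,x_D\in X$ and $\ell_1,\dots,\ell_D\in\U^*$, define linear maps $S\colon\B\to\R^D$ and $T_w\colon\U\to\R^D$, and a set $\Sigma\subset\R^D$, by
\begin{equation}
    Sf\coloneqq\big(\ell_i(f(x_i))\big)_{i=1}^D,\qquad
    T_wu\coloneqq\big(\phi(x_i,w)\,\ell_i(u)\big)_{i=1}^D,\qquad
    \Sigma\coloneqq\{T_wu\mid w\in\Omega,\ u\in B_\U\}.
\end{equation}
\end{definition}
Thus $T_wu$ is the measurement of the neuron $\phi(\cdot,w)u$. Note that $0\in\Sigma=-\Sigma$. The next lemma is the only place in the proof where a general measure appears.

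\begin{lemma}[Riemann sums]\label{lem:riemann}
If $\norm{f}_\B\le1$, then $Sf\in\overline{\conv}\,\Sigma$.
\end{lemma}
\begin{proof}
By applying the result to $tf$ and letting $t\uparrow1$, we may assume that $f=A_{\Omega\to X}\mu$ with $|\mu|(\Omega)\le1$. Let $\varepsilon>0$. The $D$ functions $\phi(x_i,\cdot)$ are bounded and Borel. Hence $\Omega$ splits into finitely many nonempty Borel sets $E_r$ on each of which they all oscillate by at most $\varepsilon$. Pick $w_r\in E_r$. By \eqref{eq:basic},
\begin{equation}
    \Big\lVert f(x_i)-\sum_r\phi(x_i,w_r)\,\mu(E_r)\Big\rVert_\U\le\varepsilon\qquad\text{for all }i,
\end{equation}
so $\sum_rT_{w_r}\mu(E_r)\to Sf$ as $\varepsilon\to0$. These sums lie in $\conv\Sigma$, because $T_{w_r}\mu(E_r)\in\norm{\mu(E_r)}_\U\,\Sigma$, the numbers $\norm{\mu(E_r)}_\U$ add up to at most $1$, and $0\in\Sigma$.
\end{proof}

\section{Representer theorem}\label{sec:representer}
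We call a point of a set \emph{extreme} if it is not the midpoint of two distinct points of that set, and we write $\Ext$ for the set of such points. For convex sets this is the usual notion. We use two textbook results \cite[Theorems 3.15 and 3.23]{rudin} about a dual Banach space $\U$:
\begin{itemize}
    \item (Banach--Alaoglu) The ball $B_\U$ is weak-* compact.
    \item (Krein--Milman) Every nonempty weak-* compact convex subset of $\U$ has an extreme point.
\end{itemize}

\subsection{Convex hulls in finite dimensions}
The following lemma is a form of the classical theorems of Carath\'eodory and Minkowski. We include its proof so that the whole argument is visible. The first half is the usual elimination step of linear programming. The second half borrows from Choquet theory the device of maximizing the average of a strictly convex function \cite{bishop,choquet,phelps}.

\begin{lemma}[Sparse convex combinations]\label{lem:hull}
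Let $\Sigma\subset\R^D$ be any compact set containing $0$. Then $\conv\Sigma$ is compact, and each of its points can be written as
\begin{equation}\label{eq:sparse}
    \sum_{m=1}^Da_ms_m,\qquad a_m\ge0,\quad\sum_{m=1}^Da_m\le1,
\end{equation}
with $s_m\in\Ext\Sigma$.
\end{lemma}
\begin{proof}
Consider a combination $\sum_{m=1}^ra_ms_m$ with $a_m\ge0$ and $r>D$. Choose $c\ne0$ with $\sum_mc_ms_m=0$, and choose its sign so that $\sum_mc_m\ge0$. Then some $c_m$ is positive. Put $\tau=\min\{a_m/c_m\mid c_m>0\}$. The coefficients $a_m-\tau c_m$ are nonnegative, represent the same point and have no larger sum, and one of them vanishes. Repeating this, we can reduce any nonnegative combination to $D$ of its terms without increasing the sum of the coefficients. Shorter combinations can be padded with zero coefficients.

Since $0\in\Sigma$, it follows that $\conv\Sigma$ is exactly the set of sums \eqref{eq:sparse} with $s_m\in\Sigma$. This is a continuous image of a compact set, so it is compact.

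For the same reason, $\{(s,|s|^2)\mid s\in\Sigma\}\subset\R^{D+1}$ has a compact convex hull, where $|\cdot|$ is the Euclidean norm. So among the convex combinations $\sum_ma_ms_m$, with $a_m>0$ and $s_m\in\Sigma$, that represent a given point, one maximizes $\sum_ma_m|s_m|^2$. Its points $s_m$ are all extreme. Indeed, if $s_m$ were the midpoint of distinct $s',s''\in\Sigma$, then sharing the weight $a_m$ equally between $s'$ and $s''$ would increase that quantity by $a_m|s'-s''|^2/4$. Now reduce this combination to $D$ terms.
\end{proof}

\subsection{The general theorem}
A function $F\colon\R^D\to(-\infty,\infty]$ is \emph{coercive} if $F(\xi)\to\infty$ as $|\xi|\to\infty$. If it is also lower semicontinuous, then it is bounded below and attains its minimum on every nonempty closed set.

\begin{theorem}[Representer theorem]\label{thm:main}
Let $\B$ be an integral vv-RKBS whose output space $\U$ has a predual $\U_*$, and let $\ell_i=\pair{\cdot}{v_i}$ with $v_1,\dots,v_D\in\U_*$. Let $F\colon\R^D\to(-\infty,\infty]$ be coercive and lower semicontinuous, and let $\lambda\ge0$. Then $F(Sf)+\lambda\norm{f}_\B$ has a minimizer over $\B$ of the form
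\begin{equation}\label{eq:network}
    f^\dagger=A_{\Omega\to X}\mu^\dagger=\sum_{m=1}^Da_m\,\phi(\cdot,w_m)u_m,\qquad
    \mu^\dagger=\sum_{m=1}^Da_m\,\delta_{w_m}u_m,
\end{equation}
with $a_m\ge0$, $w_m\in\Omega$ and $u_m\in\Ext B_\U$.
\end{theorem}
\begin{proof}
\step{The set $\Sigma$ is compact:}
The set $P=\{(\phi(x_i,w))_i\mid w\in\Omega\}\cup\{0\}$ is a continuous image of the one-point compactification of $\Omega$, so it is compact. The set $Q=\{(\ell_i(u))_i\mid u\in B_\U\}$ is compact by Banach--Alaoglu. Since $\Sigma$ consists of the entrywise products of points of $P$ and $Q$, it is compact too. By Lemmas \ref{lem:hull} and \ref{lem:riemann}, the set $C\coloneqq\conv\Sigma$ is compact, and
\begin{equation}\label{eq:cone}
    (\norm{f}_\B,Sf)\in\Gamma\coloneqq\{(t,\xi)\mid t\ge0,\ \xi\in tC\}\qquad\text{for all }f\in\B.
\end{equation}

\step{The function $F(\xi)+\lambda t$ has a minimizer $(t^\dagger,\xi^\dagger)$ on $\Gamma$:}
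If $\lambda>0$, this function is coercive and lower semicontinuous on $\Gamma$, and $\Gamma$ is closed because $C$ is compact. If $\lambda=0$, we only have to minimize $F$ over $\bigcup_{t\ge0}tC$. As $C$ is convex and symmetric, this union is a linear subspace of $\R^D$, and hence closed.

\step{Extreme points of $\Sigma$ come from extreme points of $B_\U$:}
Let $s\in\Ext\Sigma$, and fix $w$ such that the fibre $G=\{u\in B_\U\mid T_wu=s\}$ is nonempty. The fibre is convex and weak-* compact, so by Krein--Milman it has an extreme point $u$. Suppose that $u$ is the midpoint of $u',u''\in B_\U$. Then $s$ is the midpoint of $T_wu',T_wu''\in\Sigma$, so both equal $s$. Hence $u',u''\in G$, which forces $u'=u''$. Thus $s=T_wu$ with $u\in\Ext B_\U$.

\step{Conclusion:}
By Lemma \ref{lem:hull} and the previous step, $\xi^\dagger=\sum_{m=1}^Da_mT_{w_m}u_m$ with $u_m\in\Ext B_\U$, $a_m\ge0$ and $\sum_ma_m\le t^\dagger$. Define $f^\dagger$ by \eqref{eq:network}. Then $Sf^\dagger=\xi^\dagger$ and $\norm{f^\dagger}_\B\le\sum_ma_m$, so
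\begin{equation}\label{eq:optimal}
    F(Sf^\dagger)+\lambda\norm{f^\dagger}_\B\le F(\xi^\dagger)+\lambda\sum_ma_m\le F(\xi)+\lambda t\qquad\text{for all }(t,\xi)\in\Gamma.
\end{equation}
By \eqref{eq:cone}, $f^\dagger$ is a minimizer.
\end{proof}

\begin{corollary}[{\cite[Theorem 4.4]{dummer}}]\label{cor:source}
Let $\B$ be an integral vv-RKBS with $\U=(\U_*)^*$, and let $(Mu)_j=\pair{u}{v_j}$ with $v_1,\dots,v_d\in\U_*$. Let $(x_n,y_n)_{n=1}^N\subset X\times\R^d$, and let each $L(\cdot,y_n)$ be coercive and lower semicontinuous on $\R^d$. Then for every $\lambda\ge0$, problem \eqref{eq:source_problem} has a solution of the form \eqref{eq:network} with $D=Nd$ and $u_m\in\Ext B_\U$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:main} to the $Nd$ pairs $(x_n,v_j)$ and to $F(\xi_1,\dots,\xi_N)=\frac1N\sum_nL(\xi_n,y_n)$, where $\xi_n\in\R^d$. This $F$ is lower semicontinuous, and it is coercive because each summand is coercive and bounded below.
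\end{proof}

\begin{remark}[Why the three tools disappear]
In \cite{dummer}, the Riesz theorem provides the compactness needed for a minimizer. Here the compactness of $\Sigma$ suffices, since the loss only sees $\R^D$. Werner's theorem shows that extreme measures are single neurons, whereas the points of $\Sigma$ come from single neurons by definition. Finally, the count $D$ in place of Carath\'eodory's $D+1$ needs no duality or analysis of faces. It comes from the choice of sign in Lemma \ref{lem:hull}, since the sum of the coefficients is allowed to decrease.
\end{remark}

\section{\texorpdfstring{$\R^d$}{Rd}-valued neural networks, hypernetworks, and DeepONets}\label{sec:architectures}

\subsection{\texorpdfstring{$\R^d$}{Rd}-valued neural networks}
Take $\U=\R^d$ with any norm, $M=\mathrm{Id}$, and a feature function of the form $\phi(x,(\omega,b))=\sigma(\pair{\omega}{x}+b)\,\beta(\omega,b)$. Absorbing the scalars $a_m\beta(\omega_m,b_m)$ into the output weights, Corollary \ref{cor:source} gives a solution
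\begin{equation}
    f^\dagger(x)=\sum_{m=1}^{Nd}\sigma(\pair{\omega_m}{x}+b_m)\,\widetilde u_m,\qquad\widetilde u_m\in\R^d.
\end{equation}
This is \cite[Corollary 5.1]{dummer}.

\subsection{DeepONets and hypernetworks}
Let $\phi\colon Z\times\Omega\to\R$ and $\psi\colon X\times\Theta\to\R$ be feature functions as in Section \ref{sec:integral}, and let $\V=(\V_*)^*$. Let $\B_\psi$ be the $\V$-valued integral vv-RKBS of $\psi$. Define $M\colon\B_\psi\to\R^d$ by $(Mh)_j=\pair{h(x_j)}{v_j}$, for given $(x_j,v_j)\in X\times\V_*$. A hypernetwork sends $z\in Z$ either to the weights of a function in $\B_\psi$ or to the function itself. Accordingly, we put
\begin{equation}
    (\Y,R)=\big(\M(\Theta;\V),A_{\Theta\to X}\big)\ \text{ (weight form)}\qquad\text{or}\qquad
    (\Y,R)=(\B_\psi,\mathrm{Id})\ \text{ (function form)}.
\end{equation}
In both cases $R\colon\Y\to\B_\psi$ has norm at most $1$. For data $(z_n,y_n)_{n=1}^N\subset Z\times\R^d$ and $\lambda\ge0$, the two learning problems of \cite{dummer} read
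\begin{equation}\label{eq:hyper}
    \min_{\mu\in\M(\Omega;\Y)}\ \frac1N\sum_{n=1}^NL\big(MR((A_{\Omega\to Z}\mu)(z_n)),y_n\big)+\lambda|\mu|(\Omega).
\end{equation}

\begin{theorem}[{Representer theorem for hypernetworks, \cite[Theorem 5.2]{dummer}}]
Let each $L(\cdot,y_n)$ be coercive and lower semicontinuous. Then there are $a_m\ge0$, $w_m\in\Omega$, $\theta_m\in\Theta$ and $u_m\in\Ext B_\V$ such that
\begin{equation}\label{eq:hyper_solutions}
    \sum_{m=1}^{Nd}a_m\,\delta_{w_m}\delta_{\theta_m}u_m\qquad\text{and}\qquad
    \sum_{m=1}^{Nd}a_m\,\delta_{w_m}\psi(\cdot,\theta_m)u_m
\end{equation}
solve \eqref{eq:hyper} in weight form and in function form, respectively. Both represent the DeepONet
\begin{equation}
    f^\dagger(z)(x)=\sum_{m=1}^{Nd}a_m\,\phi(z,w_m)\,\psi(x,\theta_m)\,u_m.
\end{equation}
\end{theorem}
\begin{proof}
Apply Theorem \ref{thm:main} to the feature function $\phi(z,w)\psi(x,\theta)$ with weight space $\Omega\times\Theta$, the pairs $((z_n,x_j),v_j)$, and $F$ as in Corollary \ref{cor:source}. This gives $a_m,w_m,\theta_m,u_m$, together with the sets $\Sigma$, $C$ and the vector $\xi^\dagger$ from its proof. Both measures in \eqref{eq:hyper_solutions} have measurement vector $\xi^\dagger$ and total variation at most $\sum_ma_m$. By \eqref{eq:optimal} and scaling, it remains to show that the measurement vector of any $\mu\in\M(\Omega;\Y)$ with $|\mu|(\Omega)\le1$ lies in $C$.

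By Lemma \ref{lem:riemann} with output space $\Y$, that vector lies in the closed convex hull of the vectors $(\phi(z_n,w)Mh)_n$ with $w\in\Omega$ and $\norm{h}_{\B_\psi}\le1$. By Lemma \ref{lem:riemann} for $\B_\psi$, each such $Mh$ lies in the closed convex hull of the vectors $q=(\psi(x_j,\theta)\pair{u}{v_j})_j$ with $\theta\in\Theta$ and $u\in B_\V$. The linear map $q\mapsto(\phi(z_n,w)q)_n$ sends these vectors into $\Sigma$. Since $C$ is closed and convex, the claim follows.
\end{proof}

\section{Conclusion}
The representer theorem for integral vv-RKBSs reduces to the convex geometry of one compact subset of $\R^{Nd}$. Vector measures enter through a single Riemann sum. The predual of the output space is used to make that subset compact and to lift its extreme points. Hypernetworks need no further tools, since the Riemann sum can be taken twice.

\section{Future work}
Our count uses only the dimension of the measurement space. For Euclidean outputs, Shenouda et al.\ \cite{shenouda} obtain the bound $\min\{N^2,Nd\}$ if the output weights are left unrestricted. We do not recover that bound, nor do we address the question in \cite{dummer} of when $N$ neurons suffice. It would also be useful to know whether the representer theorems for deep networks \cite{bartolucci,nakhleh} can be shortened in the same way.

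\appendix
\section{Notation}\label{sec:notation}
\begin{center}
\begin{tabular}{|c|l|}
\hline
\textbf{Notation}&\textbf{Meaning}\\\hline\hline
$X$, $\Omega$, $\U$&Input set, weight space and output space of $\B$.\\\hline
$B_\U$, $\U_*$&Closed unit ball and predual of $\U$.\\\hline
$Sf$, $T_wu$&Measurements in $\R^D$ of $f\in\B$ and of the neuron $\phi(\cdot,w)u$.\\\hline
$\Sigma$, $C$&The set of all $T_wu$ with $u\in B_\U$, and its convex hull.\\\hline
$\Gamma$&The cone $\{(t,\xi)\mid t\ge0,\ \xi\in tC\}$.\\\hline
\end{tabular}
\end{center}

\section{Additional proofs and theorems}\label{sec:adjoint}
Let $\B$ be any vv-RKBS, that is, a Banach space of functions $X\to\U$ whose evaluations $E_x\colon\B\to\U$ are bounded. Let $\B^\diamond$ be a vv-RKBS of functions from a set $\Omega$ to $\U^*$, with a continuous nondegenerate pairing $\pair{\cdot}{\cdot}_\B$ between the two. Following \cite{dummer}, $(\B,\B^\diamond)$ is an \emph{adjoint pair} with kernel $K\colon X\times\Omega\to\mathcal L(\U)$ if $K(x,\cdot)^*u^*\in\B^\diamond$, $K(\cdot,w)u\in\B$, and
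\begin{equation}\label{eq:reproducing}
    u^*(f(x))=\pair{K(x,\cdot)^*u^*}{f}_\B,\qquad g(w)(u)=\pair{g}{K(\cdot,w)u}_\B
\end{equation}
for all $x,w,u,u^*$, all $f\in\B$ and all $g\in\B^\diamond$. For the dual pair $(\U,\U^*)$, the twin operators of \cite{dummer} are just bounded operators taken together with their adjoints.

The adjoint space below is the one used in \cite{dummer}. Writing the kernel as a composition makes both identities in \eqref{eq:reproducing} immediate.

\begin{theorem}[Every vv-RKBS belongs to an adjoint pair]
Let $\B^\diamond\subset\B^*$ be the closed span of the functionals $u^*\circ E_x$, and let $(J_w)_{w\in\Omega}$ be bounded operators $\U\to\B$ whose ranges cover $\B$. Identify $g\in\B^\diamond$ with the function $w\mapsto g\circ J_w$. Then $(\B,\B^\diamond)$ is an adjoint pair for the pairing $\pair{g}{f}_\B=g(f)$, with kernel $K(x,w)=E_xJ_w$. Moreover, $\norm{g}_{\B^\diamond}=\sup_{\norm{f}_\B\le1}|\pair{g}{f}_\B|$, and the functions $K(x,\cdot)^*u^*$ span a dense subspace of $\B^\diamond$.
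\end{theorem}
\begin{proof}
The identification is injective because the ranges cover $\B$, and evaluation at $w$ has norm at most $\norm{J_w}$. We have $K(\cdot,w)u=J_wu$ and $K(x,\cdot)^*u^*=u^*\circ E_x$. So \eqref{eq:reproducing} says that $u^*(E_xf)=(u^*\circ E_x)(f)$ and $(g\circ J_w)(u)=g(J_wu)$. The pairing is nondegenerate because $\U^*$ separates the points of $\U$. The last two assertions hold by the definition of $\B^\diamond$.
\end{proof}
The choice $\Omega=\B\times\U^*$ and $J_{(f,u^*)}u=u^*(u)f$ is always available, and it gives \cite[Theorem 3.4]{dummer}.

\end{document}
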